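\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\T}{\mathrm{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cind}{\textnormal{c-ind}}
\newcommand{\ord}{\mathrm{Ord}_{P^-}^G}
\newcommand{\Rsm}{\mathfrak{Rep}^{\infty}}
\newcommand{\Rla}{\mathfrak{Rep}^{\mathrm{ladm}}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
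\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\RH}{\mathcal{R}^{\mathcal{H}}_{\mathcal{H}_M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title{Derived ordinary parts and pro-$p$-Iwahori cohomology beyond $\mathrm{SL}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50 (primary), 20C08, 20J06 (secondary)}

\begin{abstract}
Let $G$ be a $p$-adic reductive group and $P = MN$ a parabolic subgroup. For $G$ of type $\mathrm{SL}_2$, Kozio\l{} constructed a spectral sequence linking pro-$p$-Iwahori cohomology to the derived functors of ordinary parts on locally admissible mod-$p$ representations. We establish this spectral sequence for all locally admissible representations whenever $M$ contains the simple factors of $G$ of relative rank at least $2$. When there are no such factors, we prove Emerton's effaceability conjecture for every $P$, with Artinian coefficients. For arbitrary $G$, we prove the mod-$p$ conjecture in degree $1$ when $M$ has semisimple rank at most $1$.
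\end{abstract}

\maketitle

\section{Introduction}

In the mod-$p$ representation theory of $p$-adic reductive groups, parabolic induction has a right adjoint on locally admissible representations, namely Emerton's functor of ordinary parts \cite{ordI}. Its derived functors control extensions of induced representations. Emerton proposed an explicit formula for them \cite[Conj. 3.7.2]{ordII}, and the obstacle to proving it is that little is known about injective locally admissible representations. In this article we study these injective objects, and apply the results to pro-$p$-Iwahori cohomology.

Let $\bG$ be a connected reductive group over a finite extension $F$ of $\bbQ_p$, let $G = \bG(F)$, and let $P = M \ltimes N$ be a parabolic subgroup, with opposite $P^-$. Let $I_1$ be a pro-$p$-Iwahori subgroup adapted to $M$, and put $I_{M,1} := I_1 \cap M$. We work over a finite field $C$ of characteristic $p$. We write $\cH$ and $\cH_M$ for the two pro-$p$-Iwahori--Hecke algebras, and $\RH$ for the right adjoint of parabolic induction of Hecke modules. Throughout, $\rR^j\ord$ denotes the derived functor \emph{in the category $\Rla(G)$ of locally admissible representations}, and $\rH^j\ord$ denotes Emerton's explicit $\delta$-functor. Emerton's conjecture asserts that the canonical maps $\rR^j\ord \to \rH^j\ord$ are isomorphisms.

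Our point of departure is the spectral sequence
\begin{equation}\label{kozss}
\rH^i\big(I_{M,1}, \rR^j\ord(\pi)\big) \Longrightarrow \RH\big(\rH^{i+j}(I_1,\pi)\big)
\end{equation}
of Kozio\l{} \cite[Thm. 1.2]{koziol}. It is proved there when the simply connected cover of $\bG^{\mathrm{der}}$ is $\mathbf{SL}_{2/F}$ and $\pi$ is admissible with a central character. For other groups it is conditional on three conjectures \cite[Conjs. 3.1--3.3]{koziol}, the second of which is Emerton's. That conjecture was proved for $\mathrm{GL}_2(F)$ by Emerton--Pa\v{s}k\={u}nas \cite{EP}, and for groups of type $\mathbf{SL}_{2/F}$ in \cite[Thm. A.4]{koziol}.

More recently, Hoff--Meier--Spie\ss{} \cite[Thm. A]{HMS} showed for every $\bG$ that one obtains $\rH^j\ord$ by deriving ordinary parts in the larger category of \emph{smooth} representations. Together with \cite[Thm. 1.1]{koziol}, their work gives the variant of \eqref{kozss} with $\rH^j\ord$ in place of $\rR^j\ord$, for admissible $\pi$. As they point out, their theorem is a variant of Emerton's conjecture. It does not identify the functors appearing in \eqref{kozss}.

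\vspace{10pt}

We now state our results. By a \emph{simple factor} of $\bG$ we mean a minimal nontrivial connected normal $F$-subgroup of $\bG^{\mathrm{der}}$, and ``rank'' always means $F$-rank. Let $\cH_M^+ \subset \cH_M$ be the positive subalgebra, which also embeds in $\cH$.

\begin{thm}\label{thmA}
Suppose $\bM$ contains every simple factor of $\bG$ of rank at least $2$. Then $\rR^j\ord \simeq \rH^j\ord$ for all $j \geq 0$, and for every $\pi \in \Rla(G)$ there is an $E_2$ spectral sequence of $\cH_M$-modules
$$\rH^i\big(I_{M,1}, \rR^j\ord(\pi)\big) \Longrightarrow \rH^{i+j}(I_1,\pi) \otimes_{\cH_M^+} \cH_M.$$
If $\pi$ is admissible, the abutment is $\RH(\rH^{i+j}(I_1,\pi))$, so that \eqref{kozss} holds.
\end{thm}

No assumption is made on $p$, on $F$, or on the action of the center. For non-admissible $\pi$ the abutment cannot be written using $\RH$; see Subsection \ref{ex-nonadm}.

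The hypothesis holds for every $P$ when all simple factors of $\bG$ have rank at most $1$. This class contains groups of arbitrarily large semisimple rank, and for it we prove more.

\begin{thm}\label{thmB}
Suppose every simple factor of $\bG$ has rank at most $1$, and let $R$ be a commutative Artinian local ring with residue field $C$. Then every injective locally admissible $G$-representation over $R$ is injective as a smooth representation of every compact subgroup of $G$. In particular, \cite[Conj. 3.7.2]{ordII} and \cite[Conjs. 3.2, 3.3]{koziol} hold for $G$ and all of its parabolic subgroups.
\end{thm}

For a group acting on a tree, a gluing construction embeds any admissible representation in an admissible one which is injective on compact subgroups. This goes back to Pa\v{s}k\={u}nas \cite{paskunas} and Breuil--Pa\v{s}k\={u}nas \cite{BP}, and underlies \cite{EP} and \cite[App. A]{koziol}. The closest earlier work on products that we know of is Hu's extension of the construction to products of copies of $\mathrm{GL}_2$ \cite{hu}.

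We do not construct such embeddings for products, and so we neither use nor prove \cite[Conj. 3.1]{koziol}. Instead we treat one cocycle at a time. A cocycle for one factor comes from an external tensor product of two admissible representations, and it can be killed by enlarging only one of them (Proposition \ref{product}). The argument asks nothing of the other factor, which is why Theorem \ref{thmA} allows simple factors of any rank.

Our last result places no restriction on $\bG$.

\begin{thm}\label{thmC}
Suppose $\bM$ has semisimple rank at most $1$. Then $\rR^1\ord \to \rH^1\ord$ is an isomorphism and $\rR^2\ord \to \rH^2\ord$ is injective. For admissible $\pi$, there is an exact sequence of $\cH_M$-modules
\begin{multline*}
0 \longrightarrow \rH^1\big(I_{M,1}, \ord(\pi)\big) \longrightarrow \RH\big(\rH^1(I_1,\pi)\big) \longrightarrow \big(\rR^1\ord(\pi)\big)^{I_{M,1}} \\
\longrightarrow \rH^2\big(I_{M,1}, \ord(\pi)\big) \longrightarrow \RH\big(\rH^2(I_1,\pi)\big).
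\end{multline*}
\end{thm}

This is the sequence of low degree terms predicted by \eqref{kozss}. It applies to the minimal parabolic subgroup of any reductive group, and to all proper parabolic subgroups of groups of semisimple rank $2$. We do not prove Emerton's conjecture in full: for $\mathrm{GL}_3(F)$, for instance, our methods stop at Theorem \ref{thmC}.

Section \ref{sec:inj} contains the results on injective objects. The three theorems are deduced in Section \ref{sec:ord}, and Section \ref{sec:ex} gives examples.

\section{Notation}

\subsection{Basic notation}

We follow the conventions of \cite[\S 2]{koziol}. Algebraic $F$-groups are written in boldface, and their groups of $F$-points in ordinary type. We fix a maximal split torus $\bS$ of $\bG$. The group $I_1$ is attached to a chamber in the apartment of $\bS$, and $\bP = \bM \ltimes \bN$ is a standard parabolic subgroup with $\bS \subset \bM$. Setting $N_0 := I_1 \cap N$ and $N_0^- := I_1 \cap N^-$, we have the Iwahori decomposition $I_1 = N_0^- I_{M,1} N_0$.

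We also fix an element $z$ of the split center of $M$ such that the groups $z^nN_0^-z^{-n}$ and $z^{-n}N_0z^n$, for $n \geq 0$, form decreasing neighborhood bases of the identity in $N^-$ and $N$.

\subsection{Representations}

Let $R$ be a commutative Artinian local ring with maximal ideal $\fr$ and residue field $C$. For a $p$-adic analytic group $H$, we write $\Rsm_R(H)$ for the category of smooth representations over $R$, and $\Rla_R(H)$ for the full subcategory of those which are unions of admissible subrepresentations. When $R$ is not mentioned, the coefficient ring is $C$.

Both categories are abelian with enough injectives. Admissible representations are stable under subobjects, quotients and extensions. They satisfy the descending chain condition, their Pontryagin duals being finitely generated over a noetherian ring. If $K$ is compact and open and $\pi$ is admissible, then each $\rH^i(K,\pi)$ is finite. For these facts see \cite[\S 2.2]{ordI} and \cite[Prop. 2.1.1, Lem. 3.4.4]{ordII}.

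Given a compact subgroup $K \subset H$, we call a representation \emph{$K$-injective} if its restriction is injective in $\Rsm_R(K)$.

\begin{lemma}\label{compact}
Let $K$ be a compact $p$-adic analytic group, with Sylow pro-$p$ subgroup $K_p$.
\begin{enumerate}[(a)]
\item A $K$-injective representation over $R$ is $K'$-injective for every closed subgroup $K' \subset K$.
\item A smooth representation $V$ over $C$ is $K$-injective if and only if $\rH^1(K_p,V) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Prop. 2.1.11]{ordII}, and it gives one direction of (b). Suppose $\rH^1(K_p,V) = 0$, and let $V'$ be an injective envelope of $V|_{K_p}$. Then $V^{K_p} = V'^{K_p}$, so $(V'/V)^{K_p} = 0$ and $V = V'$. As $[K:K_p]$ is finite and prime to $p$, the representation $V$ is a direct summand of the injective object $\Ind_{K_p}^K(V)$.
\end{proof}

\subsection{Hecke algebras}\label{hecke}

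For $g \in G$, the characteristic function $\T_g \in \cH$ of $I_1gI_1$ acts on $v \in \pi^{I_1}$ by
$$v \cdot \T_g = \sum_{x \in I_1/(I_1 \cap g^{-1}I_1g)} xg^{-1}v,$$
and similarly for $\T_m^M \in \cH_M$. Deriving $(-)^{I_1}$ on $\Rsm(G)$ gives the right $\cH$-modules $\rH^n(I_1,\pi)$.

Let $M^+$ be the monoid of $m \in M$ with $mN_0m^{-1} \subset N_0$ and $m^{-1}N_0^-m \subset N_0^-$. The elements $\T_m^M$ with $m \in M^+$ span a subalgebra $\cH_M^+$, which embeds in $\cH$ by $\T_m^M \mapsto \T_m$. Moreover, $\cH_M$ is the localization of $\cH_M^+$ at the central element $\T^M_{z^{-1}}$ (\cite[Thm. 1.4]{vigneras}; see \cite[\S 3.1.2]{koziol}). For a right $\cH$-module $\fm$ we put
$$\RH(\fm) := \Hom_{\cH_M^+}(\cH_M,\fm), \qquad \cL(\fm) := \fm \otimes_{\cH_M^+} \cH_M.$$
These are the inverse and direct limits of $\fm$ along $\T_{z^{-1}}$. The functor $\cL$ is exact and commutes with direct limits. The natural composite $\RH(\fm) \to \fm \to \cL(\fm)$ is $\cH_M^+$-linear, hence $\cH_M$-linear. The Fitting decomposition for $\T_{z^{-1}}$ shows that
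\begin{equation}\label{fitting}
\RH(\fm) \stackrel{\sim}{\longrightarrow} \cL(\fm) \qquad \textnormal{if } \dim_C(\fm) < \infty.
\end{equation}

\section{Injective objects}\label{sec:inj}

\begin{defn}
A $p$-adic analytic group $H$ \emph{satisfies $(\Inj_R)$} if every injective object of $\Rla_R(H)$ is $K$-injective for every compact subgroup $K \subset H$.
\end{defn}

\subsection{Groups acting on trees}

We say that $H$ is \emph{of tree type} if it is compact, or if it acts on a tree without inversion, with compact open vertex stabilizers, and with an edge as fundamental domain. The next lemma is the gluing construction mentioned in the introduction (compare \cite[\S 3]{EP} and \cite[Thm. A.2]{koziol}). We include the proof in the generality we need.

\begin{lemma}\label{tree}
Suppose $H$ is of tree type, and let $\pi$ be an admissible $H$-representation over $C$. Then $\pi$ embeds in an admissible $H$-representation $\Omega$ over $C$ such that:
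\begin{enumerate}[(a)]
\item $\Omega$ is $K$-injective for every compact subgroup $K \subset H$;
\item $\Omega \cong \widetilde{\Omega}/\fr\widetilde{\Omega}$ for some $\widetilde{\Omega} \in \Rsm_R(H)$ which is free over $R$.
\end{enumerate}
In particular, $H$ satisfies $(\Inj_C)$.
\end{lemma}

\begin{proof}
If $H$ is compact, take $\Omega = \cC^\infty(H,C)^{\oplus a}$ and $\widetilde{\Omega} = \cC^\infty(H,R)^{\oplus a}$ with $a$ large. Otherwise $H = K_0 *_L K_1$, where $K_0, K_1$ are the stabilizers of two adjacent vertices and $L = K_0 \cap K_1$ \cite[\S I.4, Thm. 6]{serre}. Choose embeddings
$$\pi|_{K_i} \hookrightarrow \Omega_i := \cC^\infty(K_i,C)^{\oplus a_i} \qquad (i = 0,1),$$
with $a_0[K_0:L] = a_1[K_1:L] =: b$. Both $\Omega_i|_L$ are isomorphic to $\cC^\infty(L,C)^{\oplus b}$.

If $E$ is an injective envelope of $\pi|_L$, we may write $\Omega_i|_L = E \oplus Q_i$ compatibly with the embeddings of $\pi$. The socles of the $\Omega_i|_L$ are isomorphic and of finite length, so the injective objects $Q_0$ and $Q_1$ have isomorphic socles. Thus $Q_0 \cong Q_1$, and we obtain an $L$-isomorphism $\gamma : \Omega_0 \to \Omega_1$ which is the identity on $\pi$. Transporting the $K_1$-action along $\gamma$ makes $\Omega := \Omega_0$ into an $H$-representation containing $\pi$. It is smooth and admissible because $K_0$ is open.

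A compact subgroup of $H$ has finite orbits on the tree. It therefore fixes a vertex, and is conjugate to a subgroup of $K_0$ or $K_1$. This gives (a).

For (b), view $\gamma$ as an invertible $b \times b$ matrix over $C[[L]]$. The surjection $R[[L]] \to C[[L]]$ has nilpotent kernel, so $\gamma$ lifts to an $L$-isomorphism $\cC^\infty(K_0,R)^{\oplus a_0} \to \cC^\infty(K_1,R)^{\oplus a_1}$. Gluing along this lift gives $\widetilde{\Omega}$.

Finally, let $J \in \Rla(H)$ be injective and let $K \subset H$ be compact. A class in $\rH^1(K,J)$ comes from an admissible subrepresentation $\pi \subset J$. The inclusion extends to a map $\Omega \to J$, so the class is zero by (a). We conclude by Lemma \ref{compact}.
\end{proof}

\subsection{Products}

The following proposition is the main point of the article. The group $H_2$ is arbitrary.

\begin{propn}\label{product}
Let $H_1, H_2$ be $p$-adic analytic groups, and suppose $H_1$ satisfies $(\Inj_C)$. Let $J$ be an injective object of $\Rla(H_1 \times H_2)$, let $K_2 \subset H_2$ be a compact subgroup, and let $W$ be a finite-dimensional smooth $K_2$-representation. Then the smooth $H_1$-representation $\Hom_{K_2}(W,J)$ is $K_1$-injective for every compact subgroup $K_1 \subset H_1$.
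\end{propn}

\begin{proof}
By Lemma \ref{compact}, it suffices to show that for every compact $K_1$, every continuous cocycle $c : K_1 \to \Hom_{K_2}(W,J)$ is a coboundary. The cocycle takes finitely many values $\varphi_1, \ldots, \varphi_n$. Choose an admissible $(H_1 \times H_2)$-subrepresentation $\pi \subset J$ containing their images, and set
$$\varphi := (\varphi_1, \ldots, \varphi_n) : W \longrightarrow \pi^{\oplus n}.$$
Choose compact open subgroups $U_i \subset H_i$ which fix $\varphi(W)$ pointwise. Note that $\pi^{U_1}$ is an admissible $H_2$-representation, and $\pi^{U_2}$ is an admissible $H_1$-representation.

Let $X \subset \pi^{\oplus n}$ be the $H_2$-subrepresentation generated by $\varphi(W)$. It lies in $(\pi^{U_1})^{\oplus n}$, and so is admissible. Let $Y := \Hom_{H_2}(X,\pi)$, with $H_1$ acting through $\pi$. The map
$$r : Y \longrightarrow \Hom_{K_2}(W,J), \qquad f \longmapsto f \circ \varphi,$$
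is $H_1$-equivariant, and it is injective because $\varphi(W)$ generates $X$. Its image lies in $\Hom_C(W,\pi^{U_2})$, so $Y$ is a smooth admissible $H_1$-representation. Furthermore, $r$ sends the $i$-th projection $X \to \pi$ to $\varphi_i$. Hence $c$ is the image under $r$ of a continuous cocycle with values in $Y$.

Embed $Y$ in an injective object $J_1$ of $\Rla(H_1)$. An external tensor product of admissible representations is admissible, so $Y \boxtimes X \hookrightarrow J_1 \boxtimes X$ is a monomorphism in $\Rla(H_1 \times H_2)$. Since $J$ is injective, the evaluation map $Y \boxtimes X \to \pi \subset J$ extends to a map $e : J_1 \boxtimes X \to J$. Then
$$J_1 \longrightarrow \Hom_{K_2}(W,J), \qquad u \longmapsto \big(w \mapsto e(u \otimes \varphi(w))\big),$$
is an $H_1$-equivariant extension of $r$. The class of $c$ therefore comes from $\rH^1(K_1,J_1)$, which vanishes by hypothesis.
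\end{proof}

\begin{cor}\label{productcor}
If $H_1$ and $H_2$ satisfy $(\Inj_C)$, then so does $H_1 \times H_2$.
\end{cor}

\begin{proof}
Let $J \in \Rla(H_1 \times H_2)$ be injective. Every compact subgroup lies in a product of compact subgroups. By Lemma \ref{compact}, it is enough to show that $\rH^1(K_1 \times K_2,J) = 0$ for all compact $K_i \subset H_i$. Consider the inflation-restriction sequence
$$\rH^1(K_1,J^{K_2}) \longrightarrow \rH^1(K_1 \times K_2,J) \longrightarrow \rH^1(K_2,J).$$
The first term vanishes by Proposition \ref{product} with $W = C$. The last term vanishes by the same proposition with the factors interchanged, applied to the trivial subgroup of $H_1$.
\end{proof}

\subsection{Artinian coefficients}

The proof of Proposition \ref{product} uses exactness of the tensor product, and does not carry over to $R$. We use the lifts from Lemma \ref{tree}(b) instead.

\begin{propn}\label{artinian}
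Let $H = H_1 \times \cdots \times H_t$, where each $H_i$ is of tree type or isomorphic to $\bbZ$. Then $H$ satisfies $(\Inj_R)$.
\end{propn}

\begin{proof}
The group $\bbZ$ trivially satisfies $(\Inj_C)$. Hence $H$ does too, by Lemma \ref{tree} and Corollary \ref{productcor}. Let $J \in \Rla_R(H)$ be injective. The functor of $\fr$-torsion is right adjoint to the exact inclusion $\Rla(H) \to \Rla_R(H)$, so $J[\fr]$ is injective in $\Rla(H)$.

We first show that $J$ is an injective $R$-module. Let $E$ be the injective envelope of the $R$-module $C$, and let $v \in J[\fr]$ be nonzero. Put $\pi_i := C[H_i]v$. It lies in the invariants of the admissible representation $C[H]v$ under a compact open subgroup of $\prod_{k \neq i} H_k$, so it is an admissible $H_i$-representation. The representation $\pi_1 \boxtimes \cdots \boxtimes \pi_t$ is the quotient of $C[H]$ by the left ideal generated by the annihilators of $v$ in the various $C[H_i]$. We thus have an $H$-equivariant map
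$$\alpha : \pi_1 \boxtimes \cdots \boxtimes \pi_t \longrightarrow J, \qquad v \otimes \cdots \otimes v \longmapsto v.$$

Each $\pi_i$ embeds in an admissible representation $\widetilde{\Omega}_i/\fr\widetilde{\Omega}_i$, with $\widetilde{\Omega}_i$ smooth and free over $R$. For $H_i$ of tree type this is Lemma \ref{tree}; for $H_i \cong \bbZ$ we lift an invertible matrix. Set
$$\Omega := E \otimes_R \widetilde{\Omega}_1 \otimes_R \cdots \otimes_R \widetilde{\Omega}_t.$$
As an $R$-module this is a direct sum of copies of $E$, hence injective. Moreover, $\Omega[\fr]$ is the external tensor product of the $\widetilde{\Omega}_i/\fr\widetilde{\Omega}_i$. Since $E$ has finite length, $\Omega$ is a finite successive extension of copies of $\Omega[\fr]$, and is admissible. Therefore $\alpha$ extends to $\Omega$. It follows that the map $C \to J$ sending $1$ to $v$ factors through an injective $R$-module, and so extends to $E$.

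Letting $v$ run through a basis of $J[\fr]$, we obtain an $R$-linear map $\bigoplus E \to J$ which is bijective on $\fr$-torsion. It is injective, hence split, and a complement has no $\fr$-torsion. So it is an isomorphism, and $J$ is injective over $R$.

Now let $K \subset H$ be compact, and let $J'$ be an injective envelope of $J$ in $\Rsm_R(K)$. The extension $J[\fr] \subset J'[\fr]$ is essential in $\Rsm(K)$, and $J[\fr]$ is injective in this category by $(\Inj_C)$. Thus $J[\fr] = J'[\fr]$. Since $J$ is an $R$-module direct summand of $J'$, we get $J = J'$.
\end{proof}

\subsection{Reductive groups}

We pass from products to reductive groups by the formal arguments of \cite[\S 2]{EP} and \cite[\S A.2]{koziol}.

\begin{lemma}\label{isogeny}
Let $H \to H'$ be an open continuous homomorphism of $p$-adic analytic groups, with finite kernel $\Delta$, whose image is normal of finite index.
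\begin{enumerate}[(a)]
\item If $J \in \Rla_R(H')$ is injective, then $J|_{H/\Delta}$ is a direct summand of $\widetilde{J}^\Delta$ for some injective object $\widetilde{J}$ of $\Rla_R(H)$.
\item If $H$ satisfies $(\Inj_R)$, then so does $H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\overline{H} := H/\Delta \subset H'$. Restriction and induction between $H'$ and $\overline{H}$ are exact, preserve local admissibility, and are adjoint on both sides. Hence $J|_{\overline{H}}$ is injective in $\Rla_R(\overline{H})$. Embed its inflation in an injective $\widetilde{J} \in \Rla_R(H)$. The resulting map $J|_{\overline{H}} \hookrightarrow \widetilde{J}^\Delta$ splits.

(b) A compact subgroup of $\overline{H}$ has compact preimage in $H$, and the functor of $\Delta$-invariants preserves injectives. By (a), $J$ is injective for all compact subgroups of $\overline{H}$. The embedding $J \hookrightarrow \Ind_{\overline{H}}^{H'}(J)$ splits. By the Mackey formula, the restriction of its target to a compact subgroup $K \subset H'$ is a finite direct sum of copies of the injective object $\Ind_{K \cap \overline{H}}^K(J)$.
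\end{proof}

\begin{thm}\label{absolute}
If every simple factor of $\bG$ has rank at most $1$, then $G$ satisfies $(\Inj_R)$.
\end{thm}

\begin{proof}
Let $\boldsymbol{\cZ}$ be the connected center of $\bG$, and let $\widetilde{\bG}_1, \ldots, \widetilde{\bG}_t$ be the simply connected covers of the simple factors. The central isogeny $\boldsymbol{\cZ} \times \prod_i \widetilde{\bG}_i \to \bG$ induces a map on $F$-points as in Lemma \ref{isogeny}, because the first Galois cohomology group of its kernel is finite \cite[Thm. 6.14]{PR}.

The group $\cZ$ is the product of a compact group and finitely many copies of $\bbZ$. If $\widetilde{\bG}_i$ has rank $0$, then $\widetilde{G}_i$ is compact. If it has rank $1$, its building is a tree. As the group is simply connected, $\widetilde{G}_i$ acts on this tree preserving types, transitively on edges, and with compact open stabilizers \cite[\S\S 2, 3]{tits}. So each $\widetilde{G}_i$ is of tree type, and we apply Proposition \ref{artinian} and Lemma \ref{isogeny}(b).
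\end{proof}

\begin{rmk}
The same argument, with Corollary \ref{productcor} in place of Proposition \ref{artinian}, reduces \cite[Conj. 3.3]{koziol} for any $\bG$ to the case of the simply connected covers of its simple factors of rank at least $2$.
\end{rmk}

\subsection{Factors of higher rank}

From now on the coefficient ring is $C$. If $G$ is the direct product of a group as in Theorem \ref{absolute} with an arbitrary group, Proposition \ref{product} applies directly. In general the two parts are glued along a finite central subgroup, whose order may be divisible by $p$. The next lemma handles this, and is the reason for allowing arbitrary $W$ in Proposition \ref{product}.

\begin{lemma}\label{graph}
Let $H_1$, $H_2$ and $J$ be as in Proposition \ref{product}. Let $D \subset H_2$ be a finite subgroup, and let $L \subset H_1 \times D$ be a compact subgroup meeting $\{1\} \times D$ trivially. Then $J$ is $L$-injective.
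\end{lemma}

\begin{proof}
By Lemma \ref{compact}, we may assume $L$ is pro-$p$, and must show that $\rH^1(L,J) = 0$. The group $L$ is the graph of a continuous homomorphism $\chi : K_1 \to D$, where $K_1 \subset H_1$ is a compact pro-$p$ subgroup. Let $U \subset \ker(\chi)$ be an open normal subgroup of $K_1$, and put $Q := K_1/U$ and $V := J^U$. Then $V$ is a representation of $Q \times D$, and $L/U \cong Q$ acts on it by the \emph{twisted} action $q \mapsto (q,\chi(q))$. Since $\rH^1(L,J) = \varinjlim_U \rH^1(L/U,J^U)$, it suffices to show that $V$ is free for the twisted action. Recall that free, flat and injective $C[Q]$-modules coincide, as $Q$ is a finite $p$-group.

We work with the untwisted action until the last step. By Proposition \ref{product}, $\Hom_D(W,V) = \Hom_D(W,J)^U$ is a free $C[Q]$-module for every finite-dimensional $D$-representation $W$. Taking $W = C[D]$ shows that $V$ is free, so the norm map $\nu : V \to V^Q$ identifies $V_Q$ with $V^Q$. For general $W$, surjectivity of the norm map of $\Hom_D(W,V)$ says that every $D$-map $W \to V^Q$ lifts through $\nu$. Consequently, the sequence of $C[D]$-modules
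$$0 \longrightarrow \ker(\nu) \longrightarrow V \stackrel{\nu}{\longrightarrow} V^Q \longrightarrow 0$$
is a filtered union of split exact sequences. It therefore stays exact after tensoring over $C[D]$ with any module. By adjunction, its $C$-linear dual stays exact after applying $\Hom_D(Y,-)$ for any $Y$, and hence splits.

Writing $V^\vee$ for the linear dual of $V$, we have obtained a $D$-equivariant retraction $s : V^\vee \to (V^\vee)^Q$. Consider the $(Q \times D)$-equivariant map
$$V^\vee \longrightarrow \mathrm{Maps}\big(Q,(V^\vee)^Q\big), \qquad f \longmapsto \big(q \mapsto s(qf)\big),$$
where $Q$ acts on the target by right translation and $D$ acts on values. It is a map of injective $C[Q]$-modules which is bijective on $Q$-invariants, so it is an isomorphism. For the twisted action, the target is the tensor product of the regular representation of $Q$ with another representation, and is therefore free. Thus $V^\vee$ is injective for the twisted action, and $V$ is flat.
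\end{proof}

\begin{thm}\label{relative}
Let $\bG$ be arbitrary, and let $\bG_1$ be the subgroup generated by the connected center and the simple factors of rank at most $1$. Then every injective object $J$ of $\Rla(G)$ is $K$-injective for every torsion-free compact subgroup $K \subset G_1$.
\end{thm}

\begin{proof}
Let $\bG_2$ be generated by the remaining simple factors, and set $D := G_1 \cap G_2$, a finite central subgroup. Multiplication $G_1 \times G_2 \to G$ satisfies the hypotheses of Lemma \ref{isogeny}, with kernel $\Delta = \{(d,d^{-1}) : d \in D\}$. Hence $J|_{G_1G_2}$ is a direct summand of $\widetilde{J}^\Delta$ for some injective $\widetilde{J} \in \Rla(G_1 \times G_2)$.

Let $L := (K \times \{1\})\Delta \subset G_1 \times D$. As $K$ is torsion-free, we have $K \cap D = \{1\}$, and so $L$ meets $\{1\} \times D$ trivially. By Theorem \ref{absolute} for $G_1$ and Lemma \ref{graph}, $\widetilde{J}$ is $L$-injective. Therefore $\widetilde{J}^\Delta$ is injective for $L/\Delta \cong K$.
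\end{proof}

\section{Ordinary parts}\label{sec:ord}

\subsection{Preliminaries}

Let $M^-$ be the monoid of $m \in M$ satisfying $mN_0^-m^{-1} \subset N_0^-$, so that $M = \bigcup_{n \geq 0} z^{-n}M^-$. For $\pi \in \Rsm(G)$, this monoid acts on $\pi^{N_0^-}$ by the Hecke action
$$m \bullet v = \sum_{u \in N_0^-/mN_0^-m^{-1}} umv,$$
and hence on the derived functors $\rH^j(N_0^-,\pi)$. We obtain smooth $M$-representations
$$\rO^j(\pi) := C[z^{\pm 1}] \otimes_{C[z]} \rH^j(N_0^-,\pi).$$
An injective object of $\Rsm(G)$ is injective for every compact subgroup \cite[Props. 2.1.2, 2.1.11]{ordII}, so the $\rO^j$ are the right derived functors of $\rO^0$ on $\Rsm(G)$. On locally admissible representations, $(\rO^j)_{j \geq 0}$ is Emerton's $\delta$-functor $(\rH^j\ord)_{j \geq 0}$ (\cite[Def. 3.3.1, Lem. 3.2.1, Thm. 3.4.7]{ordII}; see \cite[\S 3.1.1]{koziol}).

The following lemma is Hida's argument for independence of the level, with the Hecke action recorded.

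\begin{lemma}\label{hida}
For $\pi \in \Rsm(G)$, the map $v \mapsto 1 \otimes v$ induces a natural isomorphism of $\cH_M$-modules $\cL(\pi^{I_1}) \cong \rO^0(\pi)^{I_{M,1}}$.
\end{lemma}

\begin{proof}
Let $m \in M^+$. The Iwahori decomposition gives
$$I_1 \cap m^{-1}I_1m = (m^{-1}N_0^-m)\,(I_{M,1} \cap m^{-1}I_{M,1}m)\,N_0.$$
The left cosets of this group in $I_1$ are represented by the products $ku$, with $k$ running over $I_{M,1}/(I_{M,1} \cap m^{-1}I_{M,1}m)$ and $u$ over $N_0^-/m^{-1}N_0^-m$. Thus
$$v \cdot \T_m = \sum_k k\,(m^{-1} \bullet v) \qquad \textnormal{for } v \in \pi^{I_1}.$$
This shows that $v \mapsto 1 \otimes v$ is $\cH_M^+$-linear, and that $v \cdot \T_{z^{-1}} = z \bullet v$.

Invariants under a profinite group commute with direct limits of smooth representations. The map in the statement is therefore obtained from the inclusion $\pi^{I_1} \subset \pi^{N_0^-I_{M,1}}$ by inverting $z$, and in particular is injective. A vector $v \in \pi^{N_0^-I_{M,1}}$ is fixed by $z^{-n}N_0z^n$ for large $n$. Then $z^nv$ is fixed by $I_1 \cap z^nI_1z^{-n}$, and the coset representatives above (for $m = z^{-n}$) show that its trace to $I_1$ is $z^n \bullet v$. Hence $z^n \bullet v \in \pi^{I_1}$, which gives surjectivity.
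\end{proof}

\begin{propn}\label{generalss}
For any $\bG$ and $\bP$, and any $\pi \in \Rsm(G)$, there is an $E_2$ spectral sequence of $\cH_M$-modules
$$\rH^i\big(I_{M,1},\rO^j(\pi)\big) \Longrightarrow \cL\big(\rH^{i+j}(I_1,\pi)\big).$$
If $\pi$ is admissible, the abutment is $\RH(\rH^{i+j}(I_1,\pi))$.
\end{propn}

For admissible $\pi$, this is the consequence of \cite{koziol} and \cite{HMS} recalled in the introduction.

\begin{proof}
If $A \in \Rsm(G)$ is injective, then it is $N_0^-I_{M,1}$-injective, and so $A^{N_0^-}$ is $I_{M,1}$-injective. Being a direct limit of copies of $A^{N_0^-}$, the representation $\rO^0(A)$ is $I_{M,1}$-acyclic. We may thus form the Grothendieck spectral sequence of $(-)^{I_{M,1}} \circ \rO^0$. By Lemma \ref{hida} and exactness of $\cL$, the $n$-th derived functor of this composite is $\cL(\rH^n(I_1,-))$. The last assertion follows from \eqref{fitting}.
\end{proof}

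\subsection{Effaceability in all degrees}

\begin{proof}[Proof of Theorem \ref{thmA}]
The group $\bN^-$ is the product of its intersections with the simple factors of $\bG$, and the factors contained in $\bM$ contribute trivially. So $N_0^-$ lies in the group $G_1$ of Theorem \ref{relative}. It is torsion-free, since $\bN^-$ is unipotent and $F$ has characteristic $0$. Hence $\rH^j(N_0^-,J) = 0$ for $j > 0$ and every injective $J \in \Rla(G)$, and $\rH^j\ord(J) = 0$. Emerton's $\delta$-functor is therefore universal, and agrees with $(\rR^j\ord)_{j \geq 0}$. The remaining assertions follow from Proposition \ref{generalss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The first assertion is Theorem \ref{absolute}. Applied to an Iwahori subgroup, it gives \cite[Conj. 3.3]{koziol}. Applied to $N_0^-$, it shows that $\rH^j(N_0^-,-)$, and thus $\rH^j\ord$, vanishes on the injective objects of $\Rla_R(G)$ for $j > 0$. This gives the other two conjectures.
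\end{proof}

\subsection{Effaceability in degree one}

In this subsection $\bG$ is arbitrary and $\bM$ has semisimple rank at most $1$. All $\Ext$ groups are computed in categories of smooth representations. The idea is to kill a class of degree $1$ by an extension with a parabolically induced representation. The obstruction to doing so lies in an $\Ext^2$ group for $M$, and we remove it first.

\begin{lemma}\label{ext2}
Let $\sigma$ and $\rho$ be admissible $M$-representations, with $\sigma$ finitely generated, and let $\xi \in \Ext^2_M(\sigma,\rho)$. Then $\rho$ embeds in an admissible $\rho'$ such that $\xi$ maps to $0$ in $\Ext^2_M(\sigma,\rho')$.
\end{lemma}

\begin{proof}
Let $\Gamma = \langle \gamma_1, \ldots, \gamma_s \rangle \cong \bbZ^{\oplus s}$ be a discrete cocompact subgroup of the connected center of $M$. The representation $\sigma$ is generated by $\sigma^U$ for some compact open $U$, and $\sigma^U$ is a finite $\Gamma$-stable set. Passing to a subgroup of finite index, we may assume $\Gamma$ acts trivially on $\sigma$.

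\vspace{5pt}
\noindent\emph{Step 1. We may assume $\Gamma$ acts trivially on $\rho$.}

If $\xi$ comes from a subrepresentation $\rho_0 \subset \rho$, it suffices to treat $\rho_0$, as one sees by forming a pushout. The central element $f := \gamma_1 - 1$ of $C[M]$ kills $\sigma$, and hence kills $\Ext^2_M(\sigma,\tau)$ for every $\tau$. By the descending chain condition, $f^n\rho = f^{n+1}\rho$ for some $n$. In the exact sequence
$$0 \longrightarrow \rho[f^{n+1}] \longrightarrow \rho \xrightarrow{f^{n+1}} f^n\rho \longrightarrow 0,$$
the surjection factors through the endomorphism $f$ of $f^n\rho$, so it induces $0$ on $\Ext^2_M(\sigma,-)$. Thus $\xi$ comes from $\rho[f^{n+1}]$, on which $\gamma_1^{p^k}$ acts trivially once $p^k > n$. We repeat this for $\gamma_2, \ldots, \gamma_s$ and shrink $\Gamma$.

\vspace{5pt}
\noindent\emph{Step 2. We may assume $\xi$ is inflated from $\Ext^2_{M/\Gamma}(\sigma,\rho)$.}

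Let $\Gamma_k \subset \Gamma$ be the subgroup of $p^k$-th powers. If $A \in \Rsm(M)$ is injective and $U$ is compact and open, then $A$ is injective for the open subgroup $U \times \Gamma_k$, so $A^U$ is an injective $C[\Gamma_k]$-module. As $C[\Gamma_k]$ is noetherian, the same holds for $A = \bigcup_U A^U$. The derived functors of $\Gamma_k$-invariants on $\Rsm(M)$ are thus the usual cohomology groups. We get Hochschild--Serre spectral sequences
$$\Ext^i_{M/\Gamma_k}\big(\sigma,\rH^j(\Gamma_k,\rho)\big) \Longrightarrow \Ext^{i+j}_M(\sigma,\rho),$$
which form a direct system in $k$. Since $\rH^j(\Gamma_k,\rho) = \Hom(\bigwedge^j\Gamma_k,\rho)$, restriction from $\Gamma_k$ to $\Gamma_{k+1}$ is zero for $j > 0$. In the limit we obtain $\varinjlim_k \Ext^2_{M/\Gamma_k}(\sigma,\rho) \cong \Ext^2_M(\sigma,\rho)$, and we replace $\Gamma$ by a suitable $\Gamma_k$.

\vspace{5pt}
\noindent\emph{Step 3. Conclusion.}

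Put $\overline{M} := M/\Gamma$. If $\bM$ has semisimple rank $0$, then $\overline{M}$ is compact, and Lemma \ref{tree} embeds $\rho$ in an admissible injective $\overline{M}$-representation. This kills $\xi$.

In semisimple rank $1$, the group $\overline{M}$ acts on the Bruhat--Tits tree of $M$ with compact open stabilizers, and its type-preserving subgroup is transitive on edges. If $\overline{M}$ preserves types, an edge is a fundamental domain. Otherwise $\overline{M}$ contains an inversion, and an edge of the barycentric subdivision is a fundamental domain. In either case $\overline{M} = K_0 *_L K_1$ is of tree type. Embed $\rho$ in a representation $\Omega$ of $\overline{M}$ as in Lemma \ref{tree}. Tensoring the augmented chain complex of the tree with $\sigma$ gives an exact sequence
$$0 \longrightarrow \cind_L^{\overline{M}}(\sigma) \longrightarrow \cind_{K_0}^{\overline{M}}(\sigma) \oplus \cind_{K_1}^{\overline{M}}(\sigma) \longrightarrow \sigma \longrightarrow 0.$$
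The groups $\Ext^1_L(\sigma,\Omega)$ and $\Ext^2_{K_i}(\sigma,\Omega)$ vanish, so Frobenius reciprocity gives $\Ext^2_{\overline{M}}(\sigma,\Omega) = 0$. We take $\rho' = \Omega$.
\end{proof}

Let $\cR_P^G : \Rsm(G) \to \Rsm(M)$ be the right adjoint of smooth parabolic induction $\Ind_P^G$, and let $\rR^j\cR_P^G$ be its derived functors on $\Rsm(G)$. We need two known facts about an admissible representation $\pi$. First, $\cR_P^G(\pi)$ is admissible and naturally isomorphic to $\ord(\pi)$ \cite[Thm. 4.11, Cor. 4.13]{AHV}. Second, \cite[Thm. 1.1]{koziol} gives a Grothendieck spectral sequence $\rH^i(I_{M,1},\rR^j\cR_P^G(\pi)) \Rightarrow \RH(\rH^{i+j}(I_1,\pi))$, and hence a natural exact sequence
\begin{equation}\label{lowdeg}
\rH^1\big(I_{M,1},\ord(\pi)\big) \to \RH\big(\rH^1(I_1,\pi)\big) \to \big(\rR^1\cR_P^G(\pi)\big)^{I_{M,1}} \to \rH^2\big(I_{M,1},\ord(\pi)\big).
\end{equation}
The second and fourth terms are finite-dimensional, so $\rR^1\cR_P^G(\pi)$ is admissible.

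\begin{lemma}\label{kill}
Let $\pi$ be an admissible $G$-representation, and let $x \in \rR^1\cR_P^G(\pi)$. Then $\pi$ embeds in an admissible $\pi''$ such that $x$ maps to $0$ in $\rR^1\cR_P^G(\pi'')$.
\end{lemma}

\begin{proof}
Let $\sigma := C[M]x$, an admissible representation, and let $\iota : \sigma \to \rR^1\cR_P^G(\pi)$ be the inclusion. Since $\Ind_P^G$ is exact, its right adjoint preserves injectives. We thus have an exact sequence, natural in $\tau \in \Rsm(G)$,
$$\Ext^1_G\big(\Ind_P^G(\sigma),\tau\big) \longrightarrow \Hom_M\big(\sigma,\rR^1\cR_P^G(\tau)\big) \stackrel{d_2}{\longrightarrow} \Ext^2_M\big(\sigma,\cR_P^G(\tau)\big).$$
Put $\rho := \cR_P^G(\pi)$, and use Lemma \ref{ext2} to choose an admissible $\rho' \supset \rho$ in which $d_2(\iota)$ vanishes. Let $\pi'$ be the pushout of the counit $\Ind_P^G(\rho) \to \pi$ along $\Ind_P^G(\rho) \hookrightarrow \Ind_P^G(\rho')$. It contains $\pi$, and it is admissible because parabolic induction preserves admissibility.

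By adjunction, $\rho = \cR_P^G(\pi) \to \cR_P^G(\pi')$ factors through $\rho'$. Therefore the image $\iota' \in \Hom_M(\sigma,\rR^1\cR_P^G(\pi'))$ of $\iota$ satisfies $d_2(\iota') = 0$. So $\iota'$ comes from the class of an extension
$$0 \longrightarrow \pi' \longrightarrow \pi'' \longrightarrow \Ind_P^G(\sigma) \longrightarrow 0,$$
and $\pi''$ is admissible. This class maps to $0$ in $\Ext^1_G(\Ind_P^G(\sigma),\pi'')$. By naturality, $\iota'$ maps to $0$ in $\Hom_M(\sigma,\rR^1\cR_P^G(\pi''))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $J \in \Rla(G)$ be injective. We claim that $\rH^1\ord(J) = 0$. On locally admissible representations, $\ord$ is right adjoint to the exact functor $\Ind_P^G$ \cite{ordI}, so $\ord(J)$ is injective in $\Rla(M)$. Theorem \ref{absolute} applies to $M$, and gives
\begin{equation}\label{ordacyclic}
\rH^i\big(I_{M,1},\ord(J)\big) = 0 \qquad \textnormal{for } i > 0.
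\end{equation}
By Proposition \ref{generalss} and \eqref{fitting}, we obtain
$$\big(\rH^1\ord(J)\big)^{I_{M,1}} \cong \cL\big(\rH^1(I_1,J)\big) \cong \varinjlim_\pi \RH\big(\rH^1(I_1,\pi)\big),$$
where $\pi$ runs over the admissible subrepresentations of $J$.

Now pass to the limit in \eqref{lowdeg}. The limit of the first term vanishes by \eqref{ordacyclic}. The limit of the third term vanishes by Lemma \ref{kill}, since the inclusion $\pi \subset J$ extends to a map $\pi'' \to J$ with admissible image. Hence $\rH^1\ord(J)$ has no nonzero invariants under the pro-$p$ group $I_{M,1}$, and the claim follows.

Given $\pi \in \Rla(G)$, embed it in an injective $J$. By the claim, both $\rR^1\ord(\pi)$ and $\rH^1\ord(\pi)$ are the cokernel of $\ord(J) \to \ord(J/\pi)$. Applying this to $J/\pi$, and using the claim once more, gives
$$\rR^2\ord(\pi) \cong \rR^1\ord(J/\pi) \cong \rH^1\ord(J/\pi) \hookrightarrow \rH^2\ord(\pi).$$
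The exact sequence in the theorem now consists of the low degree terms of Proposition \ref{generalss}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Groups covered in all degrees}

Theorems \ref{thmA} and \ref{thmB} apply to every parabolic subgroup of the following groups:
\begin{itemize}
\item $\mathrm{GL}_2(D)$ and $\mathrm{SL}_2(D)$, for a finite-dimensional division algebra $D$ over $F$;
\item unitary and special orthogonal groups of forms of Witt index $1$, such as $\mathrm{U}(2,1)$;
\item arbitrary products of these with tori and anisotropic groups, and central quotients of such products.
\end{itemize}
Theorem \ref{thmA} also applies to $\mathrm{GL}_2(D) \times \mathrm{GL}_n(F)$ for every $n$, when $P$ is the product of a minimal parabolic subgroup of the first factor with $\mathrm{GL}_n(F)$.

\subsection{$\mathrm{GL}_3(\bbQ_p)$}

Let $P$ be a maximal proper parabolic subgroup of $G = \mathrm{GL}_3(\bbQ_p)$, so that $N^-$ has dimension $2$. By \cite[Props. 3.6.1, 3.6.2]{ordII}, $\rH^j\ord$ vanishes for $j > 2$, and $\rH^2\ord(\pi)$ is a character twist of the coinvariants $\pi_{N^-}$. Theorem \ref{thmC} disposes of degree $1$. Hence Emerton's conjecture for $P$ over $C$ is equivalent to the vanishing of $J_{N^-}$ for every injective $J \in \Rla(G)$. We do not know whether this vanishing holds.

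\subsection{A non-admissible representation}\label{ex-nonadm}

We show that $\cL$ cannot be replaced by $\RH$ in Theorem \ref{thmA} for general $\pi$. Let $G = \mathrm{GL}_2(\bbQ_p)$, with $P$ upper triangular, $I_1$ upper unipotent modulo $p$, and $z = \mathrm{diag}(1,p)$. For $0 < r \leq p-1$, let
$$V := \cind_{\bbQ_p^\times\mathrm{GL}_2(\bbZ_p)}^G\big(\mathrm{Sym}^r(C^{\oplus 2})\big),$$
with $p$ acting trivially. The spherical Hecke operator $\mathcal{T}$ is injective on $V$, and $V/\mathcal{T}V$ is irreducible, admissible and supersingular \cite{BL,breuil}. Thus $\pi := V[\mathcal{T}^{-1}]/V$ is a union of finite successive extensions of copies of $V/\mathcal{T}V$. It is locally admissible, and $\ord(\pi) = 0$.

Let $v \in V$ be a nonzero $I_1$-fixed function supported on the identity coset, and put $w := \left(\begin{smallmatrix} 0 & 1 \\ p & 0 \end{smallmatrix}\right)v \in V^{I_1}$. Since $r > 0$, we have $\mathcal{T}v = \sum_{\lambda \in \mathbb{F}_p} \left(\begin{smallmatrix} p & [\lambda] \\ 0 & 1 \end{smallmatrix}\right)v$ \cite[\S 2]{breuil}, and hence $w \cdot \T_{z^{-1}} = \mathcal{T}w$. The images of the vectors $\mathcal{T}^{-n}w$, for $n \geq 1$, therefore define a nonzero element of the inverse limit $\RH(\pi^{I_1})$. So \eqref{kozss} fails for $\pi$ already in degree $0$.

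\end{document}
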